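\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddiv}{\mathrm{div}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}

\title{The Lowengrub--Truskinovsky model of a compressible binary mixture -- global existence of weak solutions}
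\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes--Cahn--Hilliard system in the form derived by Lowengrub and Truskinovsky, in which the gradient energy $\frac12\vr|\nabla c|^2$ carries the density. The available multidimensional theory for large data concerns a modified model, where this factor is removed.

We prove that the original system has global weak solutions with finite energy, for large data, in bounded domains of dimension two and three. The equation of state is arbitrary on a compact range of densities. At each end of the density range it is required either to blow up at a finite positive density, or to be exponentially stiff; power laws are not covered. The main point of the proof is that the oscillations of $\nabla c$, which is not known to be compact, obey a Lipschitz bound in terms of the oscillations of the density.
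\end{abstract}

\noindent
\textbf{keywords:} compressible Navier--Stokes--Cahn--Hilliard system, diffuse interface, weak solutions, effective viscous flux

\section{Description of the binary mixture}

Lowengrub and Truskinovsky \cite{LT} describe two partially miscible compressible fluids by the total density $\vr$, a common velocity $u$, the difference of the mass concentrations $c\in[-1,1]$ and the chemical potential $\mu$. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain and $Q=(0,T)\times\Omega$. The equations in $Q$ are
\begin{equation}\label{LT}
\begin{aligned}
\partial_t\vr+\ddiv(\vr u)&=0,\\
\partial_t(\vr u)+\ddiv(\vr u\otimes u)+\nabla p(\vr,c)+\ddiv(\vr\nabla c\otimes\nabla c)&=\ddiv\bS,\\
\partial_t(\vr c)+\ddiv(\vr cu)&=\ddiv(M(c)\nabla\mu),\\
\vr\mu&=\partial_cW(\vr,c)-\ddiv(\vr\nabla c).
\end{aligned}
\end{equation}
Here $\bS=2\nu(c)\mathbb{D}u+\zeta(c)\ddiv u\,\bI$, and $\mathbb Du$ is the symmetric gradient. The functions $\nu,\zeta,M$ are Lipschitz on $[-1,1]$, are extended by constants to $\R$, and satisfy $\nu>0$, $\zeta+\frac2d\nu\geq0$, $M>0$. We prescribe
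\begin{equation}\label{bc}
u=0,\quad \partial_nc=\partial_n\mu=0\quad\text{on }(0,T)\times\partial\Omega,\qquad
(\vr,\vr u,\vr c)_{|t=0}=(\vr_0,\vr_0u_0,\vr_0c_0).
\end{equation}
The pressure is $p=\vr\,\partial_\vr W-W$, and the total energy is
\[
E=\int_\Omega\Big(\frac12\vr|u|^2+W(\vr,c)+\frac12\vr|\nabla c|^2\Big)\dd x .
\]

We take the free energy in the form
\begin{equation}\label{W}
W(\vr,c)=P(\vr)+\vr\Psi(c)+G(\vr,c),\qquad
\Psi(c)=\vartheta\big[(1+c)\log(1+c)+(1-c)\log(1-c)\big],
\end{equation}
with $\vartheta>0$ and an arbitrary $G\in C^2_c(\R^2)$. The function $P$ is defined on an interval $I=(\vr_-,\vr_+)$, $0\leq\vr_-<\vr_+\leq\infty$, where it is $C^2$, $P\geq0$ and $P''>0$. Near each endpoint of $I$ we assume that $P''$ is bounded above and below by positive multiples of the second derivative of
\begin{equation}\label{P}
|s-\vr_\pm|^{-\alpha}\ \text{ if }0<\vr_\pm<\infty,\qquad
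\exp(s^{-\beta})\ \text{ if }\vr_-=0,\qquad
\exp(s^{\beta})\ \text{ if }\vr_+=\infty,
\end{equation}
where $\alpha\geq2$ and $\beta>2$. Thus
\[
p=\pi(\vr)+g(\vr,c),\qquad \pi(s)=sP'(s)-P(s),\qquad g=\vr\,\partial_\vr G-G .
\]
The function $\pi$ increases from $-\infty$ to $+\infty$, and $g$ is bounded and Lipschitz. The pressure need not be monotone.

Put $K(s)=\max(s,1/s)$, which is a convex function. Integrating the assumption on $P''$ we find
\begin{equation}\label{P1}
\exp(K^\beta)\leq C(1+P),\qquad |P'|^2\leq C(1+P)P'',\qquad |\pi|\leq C(1+P)^{3/2}\quad\text{on } I,
\end{equation}
and there is $K_0$ such that for $s,s'\in I$
\begin{equation}\label{P2}
\frac{\pi(s)-\pi(s')}{s-s'}\geq\exp\big(K(s)^\beta/2\big)\qquad\text{whenever}\quad K(s)\geq\max\big(K_0,2K(s')\big).
\end{equation}

The initial data are assumed to satisfy
\begin{equation}\label{data}
\vr_0\in I\ \text{a.e.},\qquad P(\vr_0),\ \vr_0|u_0|^2\in L^1(\Omega),\qquad \Big|\int_\Omega\vr_0c_0\,\dd x\Big|<\int_\Omega\vr_0\,\dd x .
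\end{equation}
In addition, $c_0$ is a limit of Lipschitz functions with values in $[-1,1]$ in the norm $(\int\vr_0(c^2+|\nabla c|^2))^{1/2}$. This holds for every $c_0\in W^{1,s}$, $s>2$, with $|c_0|\leq1$, and also for $s=2$ if $\vr_0$ is bounded. We write $E_0$ for the initial energy.

\subsection{Main results}

By a \emph{finite energy weak solution} we mean functions with $\vr\in I$ and $|c|<1$ a.e.,
\begin{gather*}
\vr\in C_w([0,T];L^2),\quad u\in L^2(0,T;H^1_0),\quad c\in L^\infty(0,T;W^{1,3/2}),\quad \mu\in L^2(0,T;H^1),\\
\vr\Psi'(c)\in L^1(Q),\qquad p(\vr,c)\in L^1_{\rm loc}([0,T)\times\Omega),
\end{gather*}
which satisfy
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int_\Omega\big(\bS:\nabla u+M(c)|\nabla\mu|^2\big)\leq E_0\qquad\text{for a.e. }t,
\end{equation}
and the usual integral form of \eqref{LT}--\eqref{bc}, with the initial terms included. The test functions belong to $C_c^\infty([0,T)\times\Omega)$ for the momentum equation and to $C_c^\infty([0,T)\times\overline\Omega)$ for the other three. No defect measure is allowed.

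We first regularize the system. Let $\eta\geq0$ be a smooth radial mollifier supported in the unit ball, and $f^r=\eta_r*f$, the convolution being taken in $x$. Outside $\Omega$, densities are extended by a fixed element of $I$ and all other functions by zero. For small $\delta>0$ let $\Psi_\delta$ be the convex $C^1$ function which equals $\Psi$ on $[-1+\delta,1-\delta]$ and is affine on the two remaining half-lines. With
\[
\eps=\delta^{12},\qquad \mathfrak e=\tfrac12|\nabla c|^2,\qquad h=\vr\mu-\vr\Psi_\delta'(c)-\partial_cG(\vr,c),
\]
we consider
\begin{equation}\label{approx}
\begin{aligned}
\partial_t\vr+\ddiv(\vr u)&=\eps\Delta\vr,\\
\partial_t(\vr u)+\ddiv(\vr u\otimes u)+\nabla p(\vr,c)+\vr\nabla\mathfrak e^\delta-h\nabla c&=\ddiv\bS+\eps\Delta(\vr u),\\
\partial_t(\vr c)+\ddiv(\vr cu)&=\ddiv(M(c)\nabla\mu)+\eps c\Delta\vr,\\
h&=-\ddiv(\vr^\delta\nabla c),
\end{aligned}
\end{equation}
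with the boundary conditions from \eqref{bc} and $\partial_n\vr=0$. Its energy $E_\delta$ is obtained from $E$ by replacing $\Psi$ with $\Psi_\delta$ and $\vr|\nabla c|^2$ with $\vr^\delta|\nabla c|^2$.

As initial density we take a smooth $\vr_{0,\delta}$, constant near $\partial\Omega$ and with values in a compact subset of $I$, such that $\vr_{0,\delta}\to\vr_0$ in $L^2$ and $\limsup\int P(\vr_{0,\delta})\leq\int P(\vr_0)$. It is obtained by truncation and mollification. A diagonal argument then gives $u_{0,\delta}\in C_c^\infty(\Omega)$ and Lipschitz functions $c_{0,\delta}$, $|c_{0,\delta}|\leq1$, with
\[
\vr_{0,\delta}(u_{0,\delta},c_{0,\delta})\to\vr_0(u_0,c_0)\ \text{ in }L^1(\Omega),\qquad \limsup_{\delta\to0}E_\delta(0)\leq E_0 .
\]

\begin{tw}\label{th_appr}
Let $T>0$. For all sufficiently small $\delta$, system \eqref{approx} with these data has a weak solution such that $\vr\in I$ a.e.,
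\[
\vr,\mu\in L^2(0,T;H^1),\quad u\in L^2(0,T;H^1_0),\quad c\in L^\infty(0,T;H^1),\quad \pi(\vr)\in L^{10/9}(Q).
\]
For a.e. $t$ it satisfies
\begin{gather}
E_\delta(t)+\int_0^t\!\!\int_\Omega\big(\bS:\nabla u+M|\nabla\mu|^2\big)\leq E_\delta(0)+C\eps\int_0^t\|\nabla\vr\|_2^2+C\delta,\label{en1}\\
\eps\int_0^T\|\nabla\vr\|_2^2\leq C,\qquad \Big|\int_\Omega\vr c(t)-\int_\Omega\vr_{0,\delta}c_{0,\delta}\Big|\leq C\delta,\label{en2}
\end{gather}
with $C$ independent of $\delta$.
\end{tw}

The difficulty lies in the limit $\delta\to0$, which gives the main result.

\begin{tw}\label{th_main}
Let $d\in\{2,3\}$ and $T>0$, and let $W$ and the data be as in \eqref{W}, \eqref{P} and \eqref{data}. Then \eqref{LT}--\eqref{bc} has a finite energy weak solution. It is a limit of solutions from Theorem \ref{th_appr}, along which $\vr$ and $\nabla c$ converge in $L^1(Q)$.
\end{tw}

Let us explain why this does not follow from the Lions--Feireisl theory, even for a monotone pressure and a density bounded above and below. The density is a coefficient of the elliptic equation for $c$, so $\nabla c$ oscillates as soon as $\vr$ does. Across a laminate with normal $x_1$ the flux $j=\vr\,\partial_1c$ is continuous, and the normal stress is $p(\vr)+j^2/\vr$. Its derivative in $\vr$ equals $p'(\vr)-|\partial_1c|^2$, which is negative wherever the interface is steep. For general oscillations the stress is not even a local function of $\vr$.

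We follow the scheme by which Mucha, Ne\v casov\'a and Szlenk \cite{MNS} proved compactness for a reacting Stokes mixture. They separate the transported total density from the variables that diffuse. The effective viscous flux bounds the increments of $\ddiv u$ by those of the pressure, and a \emph{Lipschitz} estimate bounds the latter by the increments of the density, up to a compact remainder. A Gronwall argument with a logarithmic inequality then takes the place of monotonicity.

In \eqref{LT} the diffusing variable is $c$, but the stress involves $\nabla c$, which cannot be put in the remainder. The new ingredient is Proposition \ref{prop_corr}. It says that, up to a compact remainder, $\nabla c$ itself depends on $\vr$ in a Lipschitz way, locally at each point, and in a norm slightly stronger than $L^2$. The Lipschitz constant is $1+|\nabla c|$, up to logarithmic factors. Its square is locally integrable, and this suffices for the Gronwall argument.

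\begin{rem}
Theorem \ref{th_main} does not cover $P(\vr)=\vr^\gamma$ or $P(\vr)=\vr^\gamma+\vr^{-\gamma}$, and we leave these cases open. In the first one the energy does not prevent jumps of $c$: a transition across a layer of thickness $l$ and density $l^{3/2}$ costs $O(l^{1/2})$. In the second one $\vr$ and $1/\vr$ have only finite integrability, which does not guarantee that smooth functions are dense in the weighted Sobolev space, see \cite{Zh}.
\end{rem}

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s_apriori} contains the bounds independent of $\delta$, in particular a logarithmic gain of integrability for the capillary stress.
\item In Section \ref{s_exist} we prove Theorem \ref{th_appr}.
\item In Section \ref{s_limit} we prove the strong convergence of the density and Theorem \ref{th_main}.
\item Section \ref{s_AC} treats the variant in which the components react instead of diffusing.
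\end{itemize}

\subsection{Bibliographical remarks}

Global weak solutions for a compressible diffuse interface model were first constructed by Abels and Feireisl \cite{AF}. They replaced the gradient energy of \cite{LT} by $\frac12|\nabla c|^2$. The equation for $c$ then has constant coefficients, and $\nabla c$ is compact regardless of the density. The same modification is made for the Allen--Cahn model of Blesgen \cite{Bl} in \cite{FPRS}, and for the logarithmic potential in \cite{BG}.

For the models with the density in the gradient energy, local strong solutions are due to Kotschote \cite{Ko} and to Kotschote and Zacher \cite{KZ}. Global solutions for large data are known in one dimension, see e.g. \cite{DLL}. The quasi-incompressible model of \cite{LT} was treated by Abels \cite{Ab}, with the gradient energy $|\nabla c|^q$, $q>d$. To our knowledge, no global existence result for large data was available for \eqref{LT} in dimension $d\geq2$ without symmetry, for any equation of state.

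The effective viscous flux and the approximation by artificial diffusion come from \cite{Li,FNP}. Gronwall arguments for non-monotone pressures go back to Feireisl \cite{Fe} and to Bresch and Jabin \cite{BJ}, on whose method \cite{MNS} is based. Instead of their two-point functional we use the Young measure of the density. Its variance also plays a role in the recent results of Yu \cite{Yu} and of Liu and Zhang \cite{LZ} on low adiabatic exponents, which concern a single fluid with a monotone pressure.

Pressures which blow up at a finite density were studied in \cite{FZ}, and pressures singular at vacuum in \cite{BD}. Our treatment of the concentrations of the pressure is close to that of the congestion pressure in \cite{LM}. Lemma \ref{lem_meyers} is a variant of the estimate of Meyers \cite{Me}. A logarithmic gain of integrability for equations with exponentially integrable ellipticity is known from the work of Iwaniec and Sbordone \cite{IS}.

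\section{A priori estimates}\label{s_apriori}

Below, \emph{locally} means on compact subsets of $[0,T)\times\Omega$. A family of functions is said to be bounded
\begin{itemize}
\item in $\cL$, if $|f|\log^N(e+|f|)$ is locally bounded in $L^1$ for every $N$;
\item in $\cX$, if locally $\|f\|_{L^s}\leq Cs^N$ for some $N$ and all $s\geq2$. Equivalently, $\exp(|f|^{\sigma})$ is locally bounded in $L^1$ for some $\sigma>0$.
\end{itemize}
The inequality $xy\leq C_\sigma\big(x\log^{1/\sigma}(e+x)+\exp(y^\sigma)\big)$, $x,y\geq0$, has two consequences. If $f_n$ is bounded in $\cL$ and $\tilde f_n$ in $\cX$, then $f_n\tilde f_n$ is bounded in $\cL$, and hence locally equi-integrable. If in addition $\tilde f_n\to0$ in measure, then $f_n\tilde f_n\to0$ locally in $L^1$.

\subsection{The energy}

\begin{lem}\label{lem_energy}
Let $\delta$ be small. A regular solution of \eqref{approx} on a subinterval $[0,\tau]$ of $[0,T]$, with $E_\delta(0)\leq E_0+1$, satisfies \eqref{en1}, \eqref{en2} and $\eps\iint P''(\vr)|\nabla\vr|^2\leq C$ there.
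\end{lem}

\begin{proof}
The third equation reads $\vr(\partial_tc+u\cdot\nabla c)=\ddiv(M\nabla\mu)$. We test it by $\mu$, the fourth equation by $\partial_tc$ and the second one by $u$. We also use the first equation, in particular in the form
\[
\int_\Omega\mathfrak e\,\partial_t\vr^\delta=\int_\Omega(\vr u-\eps\nabla\vr)\cdot\nabla\mathfrak e^\delta .
\]
The work of the pressure and of the force $\vr\nabla\mathfrak e^\delta-h\nabla c$ cancels, and we are left with
\begin{multline*}
\frac{\dd E_\delta}{\dd t}+\int_\Omega\big(\bS:\nabla u+M|\nabla\mu|^2+\eps\vr|\nabla u|^2+\eps P''|\nabla\vr|^2\big)\\
=-\eps\int_\Omega\nabla\vr\cdot\big(\partial^2_{\vr}G\,\nabla\vr+(\Psi_\delta'+\partial_\vr\partial_cG)\nabla c+\nabla\mathfrak e^\delta\big).
\end{multline*}
Let $Y=E_\delta+1+|\Omega|\sup|G|$. Jensen's inequality and \eqref{P1} give $1/\vr^\delta\leq(1/\vr)^\delta\leq C\delta^{-3}Y$, so $\|\nabla c\|_2^2\leq C\delta^{-3}Y^2$. Moreover $|\Psi_\delta'|\leq C/\delta$ and $\|\nabla\mathfrak e^\delta\|_2\leq C\delta^{-5/2}\|\nabla c\|_2^2$. Hence the right-hand side is at most $C\eps\|\nabla\vr\|_2^2+C\delta Y^4$.

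Testing the first equation by $\vr$, we get
\[
\eps\int_0^t\|\nabla\vr\|_2^2\leq C+\int_0^t\|\vr\|_4^2\|\ddiv u\|_2\leq C+C\int_0^tY^{1/2}\|\nabla u\|_2 .
\]
Since $u=0$ on $\partial\Omega$, we have $\int\bS:\nabla u\geq(\min\nu)\|\nabla u\|_2^2$. So, as long as $\delta Y^4\leq1$, Gronwall's lemma bounds $Y$ and the dissipation independently of $\delta$. For small $\delta$ the condition $\delta Y^4\leq1$ therefore persists, by continuity. Finally, $\frac{\dd}{\dd t}\int\vr c=-\eps\int\nabla\vr\cdot\nabla c$, which gives the second part of \eqref{en2}.
\end{proof}

\subsection{An elliptic estimate}

\begin{lem}\label{lem_meyers}
There is $\theta_0\in(0,1)$ with the following property. Let $a$ and $1/a$ be positive and bounded on $\R^d$. Let $v\in H^1(\R^d)$, $F_1\in L^{5/2}$, $F_2\in L^2$ and $f\in L^{9/5}$ have compact support and satisfy
\[
-\ddiv(a\nabla v)=\ddiv(F_1+F_2)+f .
\]
Then for all $k\geq2$, $\Lambda\geq1$ and $\lambda>0$, with $\theta=\theta_0k^{-2}$,
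\begin{multline}\label{meyers}
\lambda^2\big|\{|\nabla v|>\lambda\}\big|\leq Ck^5\lambda^{-\theta}\Big(\|F_1\|_{2+\theta}+\Lambda^{-1/2}\|f\|_{9/5}+\Lambda\|v\|_{2+\theta}\Big)^{2+\theta}\\
+Ck^5\lambda^{\theta}\int_{\R^d}\Big(|F_2|^{2-\theta}+\one_{K(a)\geq k}\big(K(a)|\nabla v|\big)^{2-\theta}\Big)\dd x ,
\end{multline}
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Let $a_k=\min(k,\max(a,1/k))$, $b=1-a_k/k\in[0,1-k^{-2}]$ and $F_3=(a-a_k)\nabla v$. Then $|F_3|\leq\one_{K(a)\geq k}K(a)|\nabla v|$. With $J=\nabla(\Lambda^2-\Delta)^{-1}$ and $U=-J\,\ddiv$, the equation becomes
\[
\nabla v-U(b\nabla v)=-\tfrac1kU(F_1+F_2+F_3)+J\big(\tfrac1kf+\Lambda^2v\big).
\]
The symbol of $U$ at the frequency $y$ is $y\otimes y/(\Lambda^2+|y|^2)$. So $U$ has norm at most $1$ on $L^2$ and, by Mikhlin's theorem, it is bounded on $L^{3/2}$ and $L^3$ uniformly in $\Lambda$. By interpolation, if $\theta_0$ is small, $U(b\,\cdot)$ has norm at most $1-\frac1{2k^2}$ on $L^q$ for $|q-2|\leq\theta$. Its Neumann series converges in all these spaces and has norm at most $2k^2$.

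The kernel of $J$ belongs to $L^s$ for $1\leq s<3/2$. By scaling and Young's inequality,
\[
\|Jv\|_{2+\theta}\leq C\Lambda^{-1}\|v\|_{2+\theta},\qquad \|Jf\|_{2+\theta}\leq C\Lambda^{-1/2}\|f\|_{9/5},
\]
because $d(\frac59-\frac1{2+\theta})<\frac12$. Hence $\nabla v=V_1+V_2$, where $\|V_1\|_{2+\theta}$ is at most $Ck^2$ times the first bracket in \eqref{meyers}, and $\|V_2\|_{2-\theta}\leq Ck^2\|F_2+F_3\|_{2-\theta}$. Chebyshev's inequality ends the proof.
\end{proof}

The parameter $k$ will be adapted to the level. For $L\geq1$ define the convex function
\[
\Phi_L(s)=\big(\exp(K(s)^\beta/L)-e\big)_+ .
\]

\begin{lem}\label{lem_k}
For $L\geq1$ and $\ell\geq e$ one can choose an integer $k=k(L,\ell)\geq2$ such that, with $\theta=\theta_0k^{-2}$,
\begin{equation}\label{k1}
\ell^\theta\one_{K(a)\geq k}\big(K(a)y\big)^{2-\theta}\leq\ell^{-\theta}\big(ay^2+\Phi_L(a)\big)\qquad\text{for all }a>0,\ y\geq0 .
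\end{equation}
Moreover, for every $N$ there is $N'$ such that $\omega_L(\ell):=k^5\ell^{-\theta}$ satisfies
\begin{equation}\label{k2}
\int_e^\infty\omega_L(\ell)\log^N\ell\,\frac{\dd\ell}{\ell}\leq C_NL^{N'}.
\end{equation}
\end{lem}

\begin{proof}
Let $k$ be the least integer with $k^\beta\geq C_0L^{2\beta/(\beta-2)}\log\ell$, where $C_0$ is large. Write $K=K(a)\geq k$ and $x=\ell^{-\theta/2}\sqrt a\,y$. By Young's inequality,
\[
\ell^\theta(Ky)^{2-\theta}\leq x^{2-\theta}\ell^{2\theta}K^3\leq x^2+\ell^4K^{6/\theta}.
\]
The choice of $k$ gives $5\log\ell\leq K^\beta/(3L)$ and $\frac6\theta\log K\leq CK^{(\beta+2)/2}\leq K^\beta/(3L)$. Hence $\ell^5K^{6/\theta}\leq\exp(2K^\beta/(3L))\leq\Phi_L(a)$, and \eqref{k1} follows.

For \eqref{k2} put $s=\log\ell$ and $D=C_0L^{2\beta/(\beta-2)}$. Then
\[
\omega_L(\ell)\leq C(Ds)^{5/\beta}\exp\big(-\tfrac{\theta_0}{4}D^{-2/\beta}s^{1-2/\beta}\big),
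\]
and it remains to use $\beta>2$.
\end{proof}

\subsection{Testing the pressure}

\begin{lem}\label{lem_test}
Let $m\in L^2(0,T;L^5)$, $m_0\in L^1$, $\mathbb M\in\cL$, and let $\Pi$ be a Radon measure on $[0,T)\times\Omega$. Suppose that $\partial_tm+\ddiv\mathbb M+\nabla\Pi=0$ holds weakly with the initial value $m_0$. Let $B\Subset\Omega$ be a ball, $0\leq\omega\in C_c^\infty(B)$ with $\int\omega=1$, and $\psi\in C_c^\infty([0,T))$. Assume that $\partial_tb=\ddiv H+f$ in $(0,T)\times B$, and that
\[
\sup_{s\geq2}s^{-1}\|b\|_{L^\infty(0,T;L^s(B))}+\|H\|_{L^2((0,T)\times B)}+\|f\|_{L^2(0,T;L^1(B))}\leq D .
\]
If $\Pi\in L^{10/9}$, or if $b$ is continuous, then with $\bar b(t)=\int\omega b\,\dd x$
\[
\Big|\int\psi\,\omega\,(b-\bar b)\,\dd\Pi\Big|\leq CD .
\]
The constant depends only on $\psi,\omega$ and on the bounds for $m,m_0,\mathbb M$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\Delta$, and let $\chi\in C_c^\infty(B)$ equal $1$ near $\operatorname{supp}\omega$. If $y$ has zero mean and is supported in $\operatorname{supp}\omega$, then $\ddiv(\chi\nabla\Gamma*y)=y+\nabla\chi\cdot\nabla\Gamma*y$. The last term is a smoothing operator applied to $y$, and it has zero mean. We remove it with the Bogovski\u\i\ operator of $B$, which solves $\ddiv\varphi=y'$ linearly and continuously in $C_c^\infty(B)$ when $\int y'=0$, see \cite{NS}. This defines a linear operator $\mathfrak B$ with $\ddiv\mathfrak By=y$, whose values are supported in a fixed compact subset of $B$. By Young's and the Calder\'on--Zygmund inequalities,
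\[
\|\nabla\mathfrak By\|_s\leq Cs\|y\|_s\quad(s\geq2),\qquad \|\mathfrak By\|_{5/4}\leq C\|y\|_1,\qquad\|\mathfrak B\,\ddiv(\omega H)\|_2\leq C\|H\|_2 .
\]
Hence $\varphi=\psi\,\mathfrak B(\omega(b-\bar b))$ satisfies $|\varphi|\leq CD$, $\|\nabla\varphi\|_s\leq CDs^2$ and $\|\partial_t\varphi\|_{L^2(0,T;L^{5/4})}\leq CD$. By mollification it is an admissible test function, and the claim follows.
\end{proof}

\subsection{Bounds independent of $\delta$}

\begin{lem}\label{lem_bounds}
For the solutions of Theorem \ref{th_appr} the following hold uniformly in small $\delta$.
\begin{itemize}
\item[(i)] $P(\vr)$, $P(\vr^\delta)$, $\vr|u|^2$ and $\vr^\delta|\nabla c|^2$ are bounded in $L^\infty(0,T;L^1)$, $u$ and $\mu$ in $L^2(0,T;H^1)$, $c$ in $L^\infty(0,T;W^{1,s})$ for all $s<2$, $\sqrt\vr\,\Psi_\delta'(c)$ in $L^2(Q)$, and $h$ in $L^2(0,T;L^{9/5})$.
\item[(ii)] $|\nabla c|^2$ is bounded in $\cL$.
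\item[(iii)] $\vr\nabla\mathfrak e^\delta-h\nabla c=\ddiv\bT_\delta$, where $\bT_\delta$ is bounded in $\cL$ and
\begin{equation}\label{T}
\bT_\delta(x)=\int\vr(x+\delta z_1(\tau))\,B_\tau\big(\nabla c(x+\delta z_2(\tau))\big)\,\dd\tau,\qquad \int B_\tau(y)\,\dd\tau=y\otimes y .
\end{equation}
Here $\tau$ ranges over a finite measure space, $|z_i(\tau)|\leq1$, and $B_\tau$ are uniformly bounded matrix-valued quadratic forms, all independent of $\delta$.
\item[(iv)] $(1+\vr)|\pi(\vr)|$ is locally bounded in $L^1$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step I.} The first four quantities in (i), as well as $\nabla u$ and $\nabla\mu$, are controlled by \eqref{en1}, \eqref{en2} and Jensen's inequality. By \eqref{P1}, the norms of $K(\vr)$ and $K(\vr^\delta)$ in $L^\infty(0,T;L^s)$ are at most $Cs$. This gives the bound on $\nabla c$. By \eqref{data} and \eqref{en2}, the mean $\bar c=\int\vr c/\int\vr$ stays in a compact subset of $(-1,1)$. So $c$ is bounded as claimed, and
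\[
|\Psi_\delta'(c)|\leq C\Psi_\delta'(c)(c-\bar c)+C .
\]
We test the fourth equation of \eqref{approx} by $c-\bar c$. Since $\int\vr(c-\bar c)=0$, we may subtract from $\mu$ its mean value, and we get $\int\vr|\Psi_\delta'(c)|\leq C(1+\|\nabla\mu\|_2)$. Testing by $1$ gives the same bound for $|\int\vr\mu|$, hence for $\|\mu\|_{H^1}$. Testing by $\Psi_\delta'(c)$ gives $\int\vr|\Psi_\delta'(c)|^2\leq\int|\vr\mu-\partial_cG|^2/\vr$. This proves (i).

\smallskip
\textbf{Step II.} Let $\chi\in C_c^\infty(\Omega)$. At a fixed time, $v=\chi c$ solves the equation of Lemma \ref{lem_meyers} with
\[
a=\vr^\delta,\qquad F_1=-ac\nabla\chi,\qquad F_2=0,\qquad f=\chi h-a\nabla c\cdot\nabla\chi .
\]
By (i), $F_1$ and $v$ are bounded in $L^\infty(0,T;L^{5/2})$, and $f$ in $L^2(0,T;L^{9/5})$. We take $\Lambda=(1+\|f\|_{9/5})^{2/3}$, $\lambda=\ell\geq e$ and $k=k(1,\ell)$. Then \eqref{meyers} and \eqref{k1} give
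\[
\ell^2\big|\{|\nabla v(t)|>\ell\}\big|\leq C\omega_1(\ell)\big(1+\|f(t)\|_{9/5}\big)^2 .
\]
Integration in $t$ and \eqref{k2} yield (ii).

\smallskip
\textbf{Step III.} For fixed $\delta$ the coefficient $\vr^\delta$ is smooth and positive, so $c(t)\in H^2_{\rm loc}(\Omega)$ and
\[
-h\nabla c=\ddiv\big(\vr^\delta\nabla c\otimes\nabla c-\vr^\delta\mathfrak e\,\bI\big)+\mathfrak e\nabla\vr^\delta .
\]
Define
\[
\mathbb E(x)=-\int_0^1\!\!\int_{\R^d}\nabla\eta(z)\otimes z\ \mathfrak e(x+\delta sz)\,\vr(x-\delta(1-s)z)\,\dd z\,\dd s .
\]
On the product $\mathfrak e\vr$ in this integral, $z\cdot\nabla_x$ acts as $\delta^{-1}\partial_s$. Therefore $\ddiv\mathbb E=\vr\nabla\mathfrak e^\delta+\mathfrak e\nabla\vr^\delta$. We put
\[
\bT_\delta=\vr^\delta\nabla c\otimes\nabla c-\vr^\delta\mathfrak e\,\bI+\mathbb E .
\]
As $-\int\nabla\eta\otimes z\,\dd z=\bI$, this tensor has the form \eqref{T}. It is bounded in $\cL$ by (ii), because $\vr$ is bounded in $\cX$.

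\smallskip
\textbf{Step IV.} We apply Lemma \ref{lem_test} with
\[
m=\vr u,\quad \Pi=\pi(\vr),\quad \mathbb M=\vr u\otimes u+g\bI+\bT_\delta-\bS-\eps\nabla(\vr u),\quad b=\vr,\quad H=\eps\nabla\vr-\vr u,\quad f=0 .
\]
The velocity is bounded in $L^3(Q)$, so $\mathbb M$ is bounded in $\cL$. By Jensen's inequality $P(\bar b)\leq C$, so $\bar b$ stays in a compact subset of $I$. Hence $(1+\vr)|\pi(\vr)|\leq C\pi(\vr)(\vr-\bar b)+C$, and (iv) follows.
\end{proof}

\section{Existence for the regularized system}\label{s_exist}

We start with a standard compactness fact, which serves in both limit passages.

\begin{lem}\label{lem_comp}
Let $P(\vr_n)$ and $\vr_n|f_n|^2$ be bounded in $L^\infty(0,T;L^1)$. Let $\vr_n\to\vr$ in $C_w([0,T];L^2)$ and $f_n\rightharpoonup f$ in $L^2(0,T;W^{1,15/8})$. Suppose that $t\mapsto\int\vr_nf_n\varphi\,\dd x$ is bounded in $BV(0,\tau)$ for all $\tau<T$ and all $\varphi$ in a dense subset of $L^3$. Then $f_n\to f$ in $L^1(Q)$.
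\end{lem}

\begin{proof}
The space $L^{3/2}$ embeds compactly into $(W^{1,15/8})^*$, so $\vr_nf_n\to\vr f$ in distributions. The sequence $\vr_nf_n$ is bounded in $L^\infty(0,T;L^{3/2})$. By Helly's theorem it converges, up to a subsequence, weakly in $L^{3/2}$ for a.e. $t$, hence strongly in $L^2(0,T;(W^{1,15/8})^*)$. Expanding the square, we get $\iint\vr_n|f_n-f|^2\to0$. It remains to note that $1/\vr_n$ is bounded in $L^1(Q)$.
\end{proof}

\subsection{The Galerkin approximation}

Let $X_n\subset C_c^\infty(\Omega)^d$ be increasing finite-dimensional spaces which contain $u_{0,\delta}$ and whose union is dense in $C_c^\infty(\Omega)^d$ in the $C^2$ norm. Let $Y_n$ be spanned by the first $n$ Neumann eigenfunctions of $-\Delta$.

We look for $u(t)\in X_n$ and $c(t),\mu(t)\in Y_n$, with $u(0)=u_{0,\delta}$ and $c(0)$ equal to the projection of $c_{0,\delta}$. The first equation of \eqref{approx} is solved exactly, the second is tested by $X_n$, and the last two by $Y_n$.

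For given $u\in C([0,\tau];X_n)$, the first equation is a linear parabolic Neumann problem. By maximal $L^s$ regularity (see \cite[Chapter 7]{NS}), its solution belongs to $C([0,\tau];C^{1,1/2}(\overline\Omega))$ and is, in this space, a locally Lipschitz function of $u$. It obeys
\begin{equation}\label{maxpr}
(\min\vr_{0,\delta})\,e^{-\int_0^t\|\ddiv u\|_\infty}\leq\vr(t,x)\leq(\max\vr_{0,\delta})\,e^{\int_0^t\|\ddiv u\|_\infty}.
\end{equation}
For a short time $\vr$ thus stays in a compact subset of $I$. The last equation determines $\mu$ as a locally Lipschitz function of $(\vr,c)$, and the contraction principle gives a local solution.

The proof of Lemma \ref{lem_energy} uses only the test functions $u$, $\mu$, $\partial_tc$ and $1$ in the projected equations, so it applies to this solution. For fixed $n$, the dissipation and \eqref{maxpr} bound $\vr$ above and below by positive constants. The energy and \eqref{en2} then bound $u$ and $c$ in $X_n$ and $Y_n$, and so $\vr$ is bounded in $C^{1,1/2}(\overline\Omega)$.

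It remains to see that $\vr$ stays away from a finite positive endpoint of $I$, say $\vr_+$. Let $\vr(t)$ attain its maximum $\vr_+-l$ at $x_0$. Then $\nabla\vr(t,x_0)=0$, also when $x_0\in\partial\Omega$, by the Neumann condition. Since $\alpha\geq2$,
\[
C\geq\int_\Omega(\vr_+-\vr)^{-2}\,\dd x\geq\int_\Omega\big(l+C|x-x_0|^{3/2}\big)^{-2}\,\dd x .
\]
For $d\leq3$ the right-hand side tends to infinity as $l\to0$. So $l$ is bounded below, and the solution exists on $[0,T]$.

\subsection{Limit passage with $n\to\infty$}

Now $\delta$ is fixed. By Lemma \ref{lem_energy}, $\vr_n$ and $u_n$ are bounded in $L^2(0,T;H^1)$, and $c_n$ in $L^\infty(0,T;H^1)$. Testing the last equation by $1$, we see that $\mu_n$ is bounded in $L^2(0,T;H^1)$.

By \eqref{P1} and the bound on $\eps P''|\nabla\vr_n|^2$, the function $(1+P(\vr_n))^{1/2}$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\subset L^{10/3}(Q)$. Therefore $\pi(\vr_n)$ is bounded in $L^{10/9}(Q)$.

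We pass to a subsequence. By the Aubin--Lions lemma, $\vr_n\to\vr$ a.e., in $L^s(Q)$ for all $s<\infty$ and in $C_w([0,T];L^2)$. Thus $\vr_n^\delta\to\vr^\delta$ uniformly, and $\vr\in I$ a.e. by Fatou's lemma. Lemma \ref{lem_comp} and interpolation give $u_n\to u$ and $c_n\to c$ in $L^3(Q)$. Also, $h_n\rightharpoonup h$ in $L^2(Q)$.

This suffices to pass to the limit in the first and in the last equation. Testing them by $(T-t)\vr_n$ and $c_n$, and their limits by $(T-t)\vr$ and $c$, we find that the weighted $L^2$ norms of the gradients converge. Hence $\nabla c_n\to\nabla c$ in $L^2(Q)$ and $\nabla\vr_n\to\nabla\vr$ in $L^2((0,\tau)\times\Omega)$ for $\tau<T$.

All terms in the other two equations now converge, with $\eps c\Delta\vr$ understood as $\varphi\mapsto-\eps\int\nabla\vr\cdot\nabla(c\varphi)$. The inequalities \eqref{en1} and \eqref{en2} pass to the limit as well. Theorem \ref{th_appr} is proved.

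\section{End of the proof of Theorem \ref{th_main}}\label{s_limit}

Let $\delta_n\to0$. We give the index $n$ to the corresponding solutions of \eqref{approx}, and we put $a_n=\vr_n^{\delta_n}$, $\bT_n=\bT_{\delta_n}$ and $g_n=g(\vr_n,c_n)$. By Lemmas \ref{lem_bounds} and \ref{lem_comp}, along a subsequence,
\[
\vr_n\to\vr\ \text{ in }C_w([0,T];L^s)\ \ (s<\infty),\qquad (u_n,\mu_n)\rightharpoonup(u,\mu)\ \text{ in }L^2(0,T;H^1),
\]
and $(u_n,c_n)\to(u,c)$ in $L^3(Q)$. Moreover $|\nabla c|^2\in\cL$, $P(\vr)\in L^\infty(0,T;L^1)$, and $(\vr,u)$ solves the continuity equation. Set
\[
w=1+|\nabla c|,\qquad \phi_n=\Gamma*(\vr_n-\vr),\qquad Z_n=\nabla^2\phi_n .
\]
Then $\phi_n$ and $\nabla\phi_n$ tend to zero uniformly on $Q$, while $Z_n$ is bounded in $\cX$ and $Z_n\rightharpoonup0$.

We may assume that $\big(\vr_n,a_n,(\nabla c_n-\nabla c)/w,Z_n\big)$ generates a Young measure. We denote its coordinates by $(R,A,\xi,Z)$, and the average at the point $(t,x)$ by $\av{\cdot}$. The variables $R$ and $A$ take values in $I$, and $\av R=\vr$, $\av\xi=0$, $\av Z=0$. Define
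\[
\Theta=\av{R\log R}-\vr\log\vr\geq0,\qquad \cP=\av{(\pi(R)-\pi(\vr))(R-\vr)}\geq0,
\]
and let $\cD$ and $\cB$ be the local weak $L^1$ limits
\[
(\vr_n-\vr)\,\ddiv u_n\rightharpoonup\cD,\qquad (\bT_n+g_n\bI):Z_n\rightharpoonup\cB .
\]

\subsection{The Lipschitz estimate for the concentration gradient}

At a point $(t,x)$ let $L$ be any number with $L\geq(2K(\vr))^\beta$, and put
\[
\cN=\av{(R-\vr)^2\exp(K(R)^\beta/L)} .
\]
If $I$ is a compact subinterval of $(0,\infty)$ without its endpoints, $\cN$ is comparable to the variance of $R$.

\begin{prop}\label{prop_corr}
There are constants $C$ and $N$ such that, at a.e. point and for all such $L$,
\[
\av{|\xi|^2\log^4(e+|\xi|)}\leq CL^N\cN .
\]
\end{prop}

\begin{proof}
\textbf{Step I.} Since $a_n$ is an average of $\vr_n$, Jensen's inequality gives $\av{\Phi(A)}\leq\av{\Phi(R)}$ a.e. for every Lipschitz convex $\Phi$. By a countable approximation, at a.e. point this holds for all convex $\Phi\geq0$ at once. We claim that
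\begin{equation}\label{AN}
\av{(A-\vr)^2+|A-\vr|^3+(A-\vr)^2/A+\Phi_L(A)}\leq CL\cN .
\end{equation}
All four functions of $A$ are convex, so we may replace $A$ by $R$. For the first three terms it suffices to note that $|R-\vr|$ and $1/R$ are at most $L\exp(K(R)^\beta/L)$. If $\Phi_L(R)\neq0$, then $K(R)>2K(\vr)$. In that case $|R-\vr|\geq1/(2K(\vr))$, so $L(R-\vr)^2\geq1$. This proves \eqref{AN}.

\smallskip
\textbf{Step II.} Let $\chi\in C_c^\infty(Q)$, $0\leq\chi\leq1$. Testing $-\ddiv(a_n\nabla c_n)=h_n$ by $\chi(c_n-c)$, we get $\iint\chi a_n\nabla c_n\cdot\nabla(c_n-c)\to0$. The integrand is bounded in $\cL$, so $\av{A(\nabla c+w\xi)\cdot\xi}=0$ a.e. Since $\av\xi=0$, this reads $w\av{A|\xi|^2}=-\nabla c\cdot\av{(A-\vr)\xi}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L2}
\av{A|\xi|^2}\leq\av{(A-\vr)^2/A}\leq CL\cN .
\end{equation}

\smallskip
\textbf{Step III.} Fix $k\geq2$, $\lambda>0$, $j\in\mathbb N$ and $V\in C_c^\infty(Q)^d$. The function $v=\chi(c_n-c)$ solves the equation of Lemma \ref{lem_meyers} with $a=a_n$ and
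\begin{gather*}
F_1=\chi(a_n-\vr)\nabla c\,\one_{w\leq j}-a_n(c_n-c)\nabla\chi,\qquad
F_2=\chi(a_n-\vr)\nabla c\,\one_{w>j}+\chi\vr\nabla c-V,\\
f=\chi h_n-a_n\nabla c_n\cdot\nabla\chi+\ddiv V .
\end{gather*}
We use \eqref{meyers} with $\Lambda=\Lambda_0(1+\|f(t)\|_{9/5})^{2/3}$, $\Lambda_0\geq1$, and integrate in time.

Since $f$ is bounded in $L^2(0,T;L^{9/5})$, the term with $\Lambda^{-1/2}\|f\|_{9/5}$ contributes $O(1/\Lambda_0)$. The term with $\Lambda\|v\|_{2+\theta}$ vanishes as $n\to\infty$, because $\Lambda^{2+\theta}$ is bounded in $L^{6/5}(0,T)$, while $\|v(t)\|_{2+\theta}$ is bounded and tends to zero in measure. The other terms containing the factor $c_n-c$ vanish too.

We let $n\to\infty$, then $\Lambda_0\to\infty$, and then $V\to\chi\vr\nabla c$ in $L^2$. No derivative of $\chi$ remains in the resulting inequality. We may therefore let $\chi$ tend to the indicator function of a cylinder and apply Lebesgue's differentiation theorem. At a.e. point of $\{w\leq j\}$ the contribution of $F_2$ disappears, and we obtain
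\begin{equation}\label{tail}
\lambda^2\av{\one_{w|\xi|>\lambda}}\leq Ck^5\Big(\lambda^{-\theta}w^{2+\theta}\av{|A-\vr|^{2+\theta}}+\lambda^\theta\av{\one_{K(A)\geq k}(K(A)w|\xi|)^{2-\theta}}\Big).
\end{equation}
As $j$ is arbitrary, at a.e. point of $Q$ this holds for all integers $k\geq2$ and all rational $\lambda>0$. By right continuity it holds for all $\lambda>0$.

\smallskip
\textbf{Step IV.} In \eqref{tail} we take $\lambda=w\ell$, $\ell\geq e$, and $k=k(L,\ell)$. By \eqref{k1}, \eqref{AN} and \eqref{L2},
\[
\ell^2\av{\one_{|\xi|>\ell}}\leq C\omega_L(\ell)\av{|A-\vr|^{2+\theta}+A|\xi|^2+\Phi_L(A)}\leq C\omega_L(\ell)L\cN .
\]
In view of \eqref{k2}, this settles the region $|\xi|>e$. For the rest we note that $\Phi_L(A)\geq1$ when $K(A)>2L$. Hence
\[
\av{|\xi|^2\one_{|\xi|\leq e}}\leq2L\av{A|\xi|^2}+e^2\av{\Phi_L(A)}\leq CL^2\cN .\qedhere
\]
\end{proof}

We can now bound the part of the stress that has no sign.

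\begin{prop}\label{prop_stress}
There is $\gamma\in\cL$, $\gamma\geq0$, such that $|\cB|\leq\cP+\gamma\Theta$ a.e. in $Q$.
\end{prop}

\begin{proof}
\textbf{Step I.} We apply the Calder\'on--Zygmund inequality to $\chi\phi_n$, $\chi\in C_c^\infty(Q)$, and let $n\to\infty$. The terms with derivatives of $\chi$ vanish. Since $\chi$ is arbitrary,
\[
\av{|Z|^s}\leq(Cs)^s\av{|R-\vr|^s}\quad\text{a.e.},\qquad s=2,3,\dots
\]
Next, $|R-\vr|\leq\max(K(R)^\beta,L)$, so $\av{|R-\vr|^{2+j}}\leq L^jj!\,\cN$ for $j\geq0$. Hence $Y=|R-\vr|+|Z|$ satisfies $\av{Y^{2+j}}\leq C(CL)^j(2j)!\,\cN$. Summing the series of the hyperbolic cosine, we get, for a suitable $C_1$,
\[
\av{Y^2\exp\sqrt{Y/(C_1L)}}\leq C\cN .
\]
By comparing $|\xi|^2$ with this exponential one checks the logarithmic inequality
\[
|\xi|^2Y^2\leq CL^2|\xi|^2\log^4(e+|\xi|)+Y^2\exp\sqrt{Y/(C_1L)} .
\]
Together with Proposition \ref{prop_corr} it gives, with a larger $N$,
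\begin{equation}\label{mom}
\av{Y^2+Y^4+|\xi|^2(1+Y^2)}\leq CL^N\cN .
\end{equation}
This derivation uses only the separate distributions of $R$, $\xi$ and $Z$, and not their joint distribution.

\smallskip
\textbf{Step II.} Fix $\tau$ in \eqref{T}. Translations by vectors tending to zero do not change the Young measure of a sequence. So any Young measure generated by a subsequence of
\[
\big(\vr_n(\cdot+\delta_nz_1),\ \nabla c_n(\cdot+\delta_nz_2),\ Z_n\big)
\]
has the same three marginals as $(R,\nabla c+w\xi,Z)$, and \eqref{mom} is valid for it. Since $R\leq L+Y$,
\[
\big|RB_\tau(\nabla c+w\xi)-\vr B_\tau(\nabla c)\big||Z|\leq Cw^2\big(Y+R|\xi|+R|\xi|^2\big)Y\leq Cw^2L^2\big(Y^2+Y^4+|\xi|^2(1+Y^2)\big),
\]
while $\av{\vr B_\tau(\nabla c):Z}=0$. The products in question are bounded in $\cL$, uniformly in $\tau$. Thus their weak limits are given by the Young measure, and we may integrate in $\tau$. The term $g_n\bI:Z_n$ contributes at most $C\av{(R-\vr)^2}$, because $g$ is Lipschitz and $c_n\to c$. Enlarging $N$ again,
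\begin{equation}\label{BN}
|\cB|\leq C_2w^2L^N\cN .
\end{equation}

\smallskip
\textbf{Step III.} We choose $L=(2K(\vr))^\beta+C_3\log(e+w)$, with $C_3$ so large that
\[
L\geq\max(4,K_0^\beta)\qquad\text{and}\qquad C_2w^2L^Ne^{-L/4}\leq1 .
\]
If $K(R)^\beta\leq L$, then $R,\vr\leq L$, and so $(R-\vr)^2\leq2L\,(R\log(R/\vr)-R+\vr)$. If $K(R)^\beta>L$, then \eqref{P2} gives
\[
\exp(K(R)^\beta/L)\leq e^{-L/4}\exp(K(R)^\beta/2)\leq e^{-L/4}\,\frac{\pi(R)-\pi(\vr)}{R-\vr}.
\]
Therefore $\cN\leq2eL\Theta+e^{-L/4}\cP$. By \eqref{BN} the claim holds with $\gamma=2eC_2w^2L^{N+1}$. This function belongs to $\cL$, since $w^2\in\cL$ and $K(\vr)\in\cX$.
\end{proof}

\subsection{The effective viscous flux}

So far $\pi(\vr_n)$ is only locally bounded in $L^1$. For its positive and negative parts we may assume that
\[
\pi^\pm(\vr_n)\overset{*}{\rightharpoonup}\av{\pi^\pm(R)}\dd x\,\dd t+\kappa^\pm ,
\]
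where $\kappa^\pm\geq0$ are Radon measures on $[0,T)\times\Omega$. If $\vr_+=\infty$, then $\kappa^+=0$ by Lemma \ref{lem_bounds}(iv), and the terms with $\kappa^+$ below are omitted. Let $\nu_0=2\nu(c)+\zeta(c)$, and note that $\nu_0\geq\min\nu>0$.

\begin{prop}\label{prop_flux}
For every $0\leq\chi\in C_c^\infty([0,T)\times\Omega)$,
\begin{equation}\label{flux}
\iint\chi\cP+\limsup_{r\to0}\Big(\int\chi(\vr_+-\vr^r)\,\dd\kappa^++\int\chi(\vr^r-\vr_-)\,\dd\kappa^-\Big)\leq\iint\chi(\nu_0\cD-\cB).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step I.} Let $r$ be small and $\Gamma_r=\Gamma-\eta_r*\Gamma$. As $\eta$ is radial, $\Gamma_r$ vanishes for $|z|>r$. It satisfies $|\nabla^i\Gamma_r(z)|\leq C|z|^{2-d-i}$ for $i=1,2$. The field $y_n=\nabla\Gamma_r*\vr_n$ has $\ddiv y_n=\vr_n-\vr_n^r$ and $|y_n|\leq Cr^{1/2}\|\vr_n\|_6$. On the support of $\chi$,
\[
\partial_ty_n+(u_n\cdot\nabla)y_n=\int\nabla^2\Gamma_r(z)\big(u_n(x)-u_n(x-z)\big)\vr_n(x-z)\,\dd z+\eps_n\Delta y_n .
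\]
The integral is $O(r)$ in $L^2(0,T;L^{3/2})$, because $\|u_n-u_n(\cdot-z)\|_2\leq|z|\|\nabla u_n\|_2$. By \eqref{en2}, $\eps_n\Delta y_n=\eps_n\nabla(\vr_n-\vr_n^r)\to0$ in $L^2$.

We test the momentum equation by $\chi y_n$, which is admissible by mollification. By Lemma \ref{lem_bounds}, the initial term and the terms with first derivatives of $\chi$ are $O(r^{1/2})$. We obtain
\[
J_{n,r}:=\iint\chi\pi(\vr_n)(\vr_n-\vr_n^r)=\iint\chi\,(\bS_n-\bT_n-g_n\bI):\nabla y_n+O(r^{1/2})+o(1),
\]
where $o(1)$ refers to $n\to\infty$.

Now $\nabla y_n=Z_n-Z_n^r+\nabla^2\Gamma*(\vr-\vr^r)$. For fixed $r$, $Z_n^r\to0$ uniformly on the support of $\chi$. The last summand is bounded in $\cX$ and tends to zero in $L^2$ as $r\to0$, so its contribution is small uniformly in $n$.

For a smooth, locally supported $\omega$, two integrations by parts give
\[
\Big|\iint\omega\big(\mathbb Du_n:Z_n-(\vr_n-\vr)\,\ddiv u_n\big)\Big|\leq C\iint|\nabla\omega||\nabla u_n||\nabla\phi_n|\to0 .
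\]
Since $\nu(c_n)$ and $\zeta(c_n)$ converge in every $L^s(Q)$, $s<\infty$, it follows that $\bS_n:Z_n\rightharpoonup\nu_0\cD$. Altogether,
\begin{equation}\label{J}
\lim_{r\to0}\limsup_{n\to\infty}\Big|J_{n,r}-\iint\chi(\nu_0\cD-\cB)\Big|=0 .
\end{equation}

\smallskip
\textbf{Step II.} For fixed $r$ we have $\vr_n^r\to\vr^r$ uniformly. At a finite endpoint, $\pi^\pm(s)(s-\vr_\pm)=o(|\pi(s)|)$ as $s\to\vr_\pm$, so $\pi^\pm(\vr_n)(\vr_n-\vr_\pm)$ is locally equi-integrable. If $\vr_+=\infty$, we apply Fatou's lemma to $\pi^+(\vr_n)\vr_n$ instead. In all cases
\[
\liminf_{n\to\infty}J_{n,r}\geq\iint\chi\av{\pi(R)(R-\vr^r)}+\int\chi(\vr_+-\vr^r)\,\dd\kappa^++\int\chi(\vr^r-\vr_-)\,\dd\kappa^- .
\]
Let $H\geq0$ be a primitive of $\pi$. It is convex, and $H(\vr)\leq\av{H(R)}$ is locally integrable by Lemma \ref{lem_bounds}(iv). We have
\[
\av{\pi(R)(R-\vr^r)}\geq\av{H(R)}-H(\vr^r)\geq-(H(\vr))^r,
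\]
and this minorant converges locally in $L^1$ as $r\to0$. The left-hand side tends to $\cP$ a.e. Fatou's lemma and \eqref{J} now give \eqref{flux}.
\end{proof}

\subsection{Strong convergence of the density}

Proposition \ref{prop_flux} gives $\nu_0\cD\geq\cP+\cB$ a.e. By Proposition \ref{prop_stress},
\begin{equation}\label{key}
-\cD\leq C\gamma\,\Theta\qquad\text{a.e. in }Q .
\end{equation}
This inequality replaces the sign of $\cD$ in the classical theory.

The first equation of \eqref{approx} implies
\[
\partial_t(\vr_n\log\vr_n)+\ddiv(u_n\vr_n\log\vr_n)+\vr_n\ddiv u_n\leq\eps_n\Delta(\vr_n\log\vr_n).
\]
We use the commutator lemma of DiPerna and Lions \cite{DL}: if $u\in L^2(0,T;H^1)$ and $f\in L^\infty(0,T;L^s)$ for all $s<\infty$, then
\begin{equation}\label{DL}
\ddiv(f^ru)-(\ddiv(fu))^r\to0\quad\text{in }L^2(0,T;L^{3/2}_{\rm loc})\quad\text{as }r\to0 .
\end{equation}
In particular the limit continuity equation can be renormalized, and $\vr\log\vr$ satisfies the above relation with equality and $\eps_n=0$.

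For $t<0$ we set $\vr=\vr_0$ and $u=0$, $\Theta=\cD=0$. Since $\vr_{0,\delta}\to\vr_0$ strongly, subtraction gives
\[
\partial_t\Theta+\ddiv(\Theta u)\leq-\cD\qquad\text{in }\mathcal D'((-1,T)\times\Omega).
\]
For $\sigma\in(0,1)$ let $b_\sigma=\vr\log(1+\Theta/\sigma)$. This function is linear in $\vr$ and increasing in $\Theta$. Hence mollification, \eqref{DL} and then \eqref{key} yield
\[
\partial_tb_\sigma+\ddiv(b_\sigma u)\leq\vr\,\frac{-\cD-\Theta\,\ddiv u}{\Theta+\sigma}\leq\vr\,(C\gamma+|\ddiv u|)\,\one_{t>0}.
\]
The right-hand side is locally integrable and does not depend on $\sigma$. We divide by $\log(1/\sigma)$ and let $\sigma\to0$. The function $b=\vr\one_{\Theta>0}$ then satisfies
\[
\partial_tb+\ddiv(bu)\leq0\qquad\text{in }\mathcal D'((-1,T)\times\Omega).
\]
By Hardy's inequality $\vr|u|/\mathrm{dist}(\cdot,\partial\Omega)\in L^1(Q)$, so we may test with cutoffs which increase to $1$ in $\Omega$. We find that $\int_\Omega b\,\dd x$ does not increase. It vanishes for $t<0$, and $\vr>0$ a.e. Therefore $\Theta=0$.

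Thus $R=\vr$, and $\vr_n,a_n\to\vr$ in $L^s(Q)$ for all $s<\infty$. Proposition \ref{prop_corr} gives $\xi=0$, so $\nabla c_n\to\nabla c$ in measure and in $L^1(Q)$. By \eqref{T} and the bound in $\cL$,
\[
\bT_n\to\vr\nabla c\otimes\nabla c\qquad\text{locally in }L^1 .
\]
We can now pass to the limit in the momentum equation. We get the second equation of \eqref{LT}, except that $\pi(\vr)$ is replaced by the measure
\[
\Pi=\pi(\vr)\,\dd x\,\dd t+\kappa^+-\kappa^- .
\]

\subsection{Absence of concentrations in the pressure}

We now have $\cD=\cB=0$. So \eqref{flux} says that
\begin{equation}\label{supp}
\vr^r\to\vr_+\ \text{ locally in }L^1(\kappa^+),\qquad \vr^r\to\vr_-\ \text{ locally in }L^1(\kappa^-)\qquad\text{as }r\to0 .
\end{equation}
Let $l(s)=\log(s-\vr_-)-\log(\vr_+-s)$, without the second term if $\vr_+=\infty$. By \eqref{P}, and because $\alpha\geq2$,
\begin{equation}\label{l}
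|l|\leq C\log(2+P),\qquad (1+s)\,l'(s)\leq C(1+P(s))^{1/2}.
\end{equation}
Put $l_k=k\,\Upsilon(l/k)$, where $\Upsilon$ is smooth and odd, $0\leq\Upsilon'\leq1$, and $\Upsilon=1$ on $[2,\infty)$. The function $l_k$ is Lipschitz, and it equals $\pm k$ near $\vr_\pm$.

The function $b=l_k(\vr^r)$ is continuous and solves $\partial_tb=-\ddiv(bu)+f$, with
\[
f=\big(b-\vr^rl_k'(\vr^r)\big)\ddiv u+l_k'(\vr^r)\big[\ddiv(\vr^ru)-(\ddiv(\vr u))^r\big].
\]
By Jensen's inequality $P(\vr^r)$ is bounded in $L^\infty(0,T;L^1)$. Hence \eqref{l} and \eqref{DL} show that Lemma \ref{lem_test} applies with a constant $D$ independent of $k$, as soon as $r\leq r(k)$. Moreover $|\bar b|\leq C$.

Take $\psi\geq0$ in that lemma and let $r\to0$. Near the endpoints of $I$ the functions $\pi$ and $l_k$ have the same sign, so $\pi(\vr)l_k(\vr)\geq-C$. Using \eqref{supp}, we arrive at
\[
(k-C)\int\psi\,\omega\,\dd(\kappa^++\kappa^-)\leq C+C\iint\psi\,\omega\,|\pi(\vr)| .
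\]
The constants do not depend on $k$. Therefore $\kappa^\pm=0$, and the momentum equation holds.

\subsection{The remaining equations and the energy inequality}

We may assume that $\vr_n$, $a_n$, $u_n$, $c_n$ and $\nabla c_n$ converge a.e. The function $\sqrt{\vr_n}\Psi_{\delta_n}'(c_n)$ is bounded in $L^2(Q)$, and its modulus tends to infinity a.e. on $\{|c|\geq1\}$. Hence $|c|<1$ a.e., and $\vr_n\Psi_{\delta_n}'(c_n)\to\vr\Psi'(c)$ in $L^1(Q)$. The terms with $\eps_n$ vanish by \eqref{en2} and the bound $\|\nabla c_n\|_2\leq C\delta_n^{-3/2}$. So the last two equations of \eqref{approx} converge to those of \eqref{LT}.

Finally, testing the first equation of \eqref{approx} by $(T-t)\vr_n$ gives
\[
2\eps_n\iint(T-t)|\nabla\vr_n|^2=T\int_\Omega\vr_{0,\delta_n}^2-\iint\vr_n^2\big(1+(T-t)\ddiv u_n\big).
\]
The right-hand side converges to the same expression for $(\vr,u)$, which is zero by the renormalized continuity equation. Thus the error terms in \eqref{en1} vanish for $t<T$. Fatou's lemma and weak lower semicontinuity of the dissipation give \eqref{energy}. Theorem \ref{th_main} is proved. \qed

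\section{The case of reacting components}\label{s_AC}

In the model of Blesgen \cite{Bl} the components turn into each other, and the Cahn--Hilliard equation is replaced by one of Allen--Cahn type. We take it in the form
\begin{equation}\label{AC}
\partial_t(\vr c)+\ddiv(\vr cu)=-M(c)\mu .
\end{equation}
Weak solutions are defined as before, with $\mu\in L^2(Q)$, with no boundary condition on $\mu$, and with $M\mu^2$ in place of $M|\nabla\mu|^2$ in \eqref{energy}.

\begin{tw}
Let the assumptions of Theorem \ref{th_main} hold, with $\vr_+<\infty$. Then system \eqref{LT}, with its third equation replaced by \eqref{AC}, has a finite energy weak solution.
\end{tw}

\begin{proof}
We make the same replacement in \eqref{approx}. The proof of Lemma \ref{lem_energy} now bounds $\mu$ in $L^2(Q)$. The second part of \eqref{en2} is replaced by the identity
\[
\frac{\dd}{\dd t}\int_\Omega\vr c=-\int_\Omega M\mu-\eps\int_\Omega\nabla\vr\cdot\nabla c ,
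\]
which still bounds the mean of $c$. Since $\vr\leq\vr_+$, the function $h$ is bounded in $L^2(Q)$ in the Galerkin scheme. Testing the elliptic equation by $\Psi_\delta'(c)$ bounds $\sqrt\vr\,\Psi_\delta'(c)$ and $h$ in $L^2(Q)$ uniformly in $\delta$.

Apart from these bounds, the evolution equation for $c$ was used only to verify the $BV$ hypothesis of Lemma \ref{lem_comp}, which \eqref{AC} provides as well. The rest of Sections \ref{s_apriori}--\ref{s_limit} applies without change.
\end{proof}

\end{document}
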